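\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{frontmatter}

\title{Local alignment of random sequences with fixed gap penalties: Gumbel regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The significance of a gapped local alignment is computed in practice from a Gumbel law. Proofs of such laws have required gaps to be forbidden, limited in number, or increasingly expensive. We prove the Gumbel law for fixed affine gap penalties, under a condition on the derivative of a fractional moment exponent which extends the entropy condition of Dembo, Karlin and Zeitouni. For sequences of comparable lengths, the condition holds as soon as the gap opening cost exceeds a constant. It also holds for the default nucleotide parameters of BLAST with uniform letters. Under the opposite inequality the Gumbel law fails. The main tool is a renewal structure for optimal alignments, built on the occurrences of a long common word.
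\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $(X_i)_{i\in\Z}$ and $(Y_j)_{j\in\Z}$ be independent letters with a common law $p$, which has full support on a finite alphabet with at least two elements. Let $s$ be a symmetric real score such that
\begin{equation}\label{dom}
s(a,a)>0\quad\hbox{and}\quad s(a,a)>s(a,b)\quad\hbox{for all } b\neq a.
\end{equation}
A \emph{path} is a finite trajectory in $\Z^2$ made of diagonal steps $(1,1)$, horizontal steps $(1,0)$ and vertical steps $(0,1)$. A diagonal step ending at $(i,j)$ pairs $X_i$ with $Y_j$ and earns $s(X_i,Y_j)$. A \emph{gap} is a maximal run of horizontal steps or of vertical steps. A gap of length $k$ costs $\Delta+\delta k$, where $\Delta\geq0$ and $\delta>0$ are fixed. The score $S(\pi)$ of a path is the sum of its earnings minus its costs. The global score $G_{m,n}$ is the best score of a path from $(0,0)$ to $(m,n)$. The local score $H_{m,n}$ of Smith and Waterman \cite{SW} is the best score of a path contained in $[0,m]\times[0,n]$.

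We work in the logarithmic phase of Arratia and Waterman \cite{AW}, that is, we assume $\lim_n \E G_{n,n}/n<0$. By superadditivity one may define
$$\Lambda(\mu)=\lim_{n\to\infty}\frac1n\log\E e^{\mu G_{n,n}}=\sup_{n\geq1}\frac1n\log\E e^{\mu G_{n,n}},\qquad \mu\geq0.$$
This convex function tends to $+\infty$, and it is negative for small $\mu>0$ by the bounded differences inequality. We call $\lambda$ its positive zero. Let $\GG$ be the closed subgroup of $\mathbb{R}$ generated by the possible values of the global scores. We say that the \emph{Gumbel law} holds along a sequence of sizes $(m,n)$ if, for a constant $K\in(0,\infty)$,
\begin{equation}\label{gumbel}
\sup_{t\in\GG}\left|\P(H_{m,n}<t)-\exp\left(-Kmn\,e^{-\lambda t}\right)\right|\longrightarrow0.
\end{equation}

The first order of the local score is known.
\begin{theo}[\cite{Zhang,GY}]
$H_{n,n}/\log n$ converges in probability to $2/\lambda$.
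\end{theo}
The fluctuations are understood in the gapless model, where only diagonal steps are allowed. Suppose that $\E s(X_1,Y_1)<0$ and let $\lambda_0>0$ solve $\E e^{\lambda_0s(X_1,Y_1)}=1$. Set $\alpha(a,b)=p(a)p(b)e^{\lambda_0s(a,b)}$, let $\alpha_1$ be the first marginal of $\alpha$, and write $\mathcal H$ for relative entropy.
\begin{theo}[\cite{DKZ}]\label{gapless}
If $\mathcal H(\alpha|p\otimes p)>2\mathcal H(\alpha_1|p)$, then the gapless model satisfies (\ref{gumbel}) for $m=n\to\infty$, with $\lambda_0$ in place of $\lambda$.
\end{theo}

It has been conjectured since the 1990s, on the strength of simulations \cite{WV,AG}, that (\ref{gumbel}) persists when gaps are allowed. The $E$-values reported by BLAST \cite{BLAST} rest on this conjecture, with $K$ and $\lambda$ estimated numerically; see \cite{PSS}, where a Markov additive process is used for this purpose. Neuhauser \cite{Neu} obtained Poisson approximations when the number of insertions and deletions is restricted. Siegmund and Yakir \cite{SY} found the tail of $H_{m,n}$ when the number of gaps is bounded or when $\Delta$ grows like $\log t$. For fixed penalties one has upper bounds \cite{Chan} and the exponential rate of decay \cite{GY}. To our knowledge, (\ref{gumbel}) has not been proved for any fixed penalties. Our aim is to prove it under the counterpart of the condition in Theorem \ref{gapless}.

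An optimal alignment is a zero temperature directed polymer whose disorder is correlated along rows and columns. We take our strategy from Poisat's study of pinning with correlated disorder \cite{Poisat}, which builds on the fractional moment method of \cite{Ton,DGLT}. There the polymer is split after each stretch that is long enough to erase the correlations, and pieces with no such stretch have a strictly smaller growth rate. The criterion for relevance comes from the derivative at $\gamma=1$ of the growth rate of a $\gamma$-th moment. Here the long stretch is a long word common to both sequences. It does not separate the two sides with certainty, because a competing path may pair letters on its left with letters on its right. Fractional moments show that such competitors rarely win. We remove the remaining interaction by inclusion--exclusion, as in the lace expansion \cite{BS} and Ornstein--Zernike theory \cite{CC}. Our insertion arguments are in the spirit of Kesten's pattern theorem \cite{Kesten}, and the idea of truncating before the Poisson approximation comes from \cite{DKZ}.

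\section{Results}

For finite words $x$ and $y$, let $p(x)$ be the product of the probabilities of the letters of $x$, and let $G(x,y)$ be the global score of $x$ against $y$. With sums running over all finite words, set
\begin{equation}\label{defnu}
\begin{gathered}
\phi_\mu(x)=\sum_y p(y)e^{\mu G(x,y)},\\
\nu(\gamma)=\sup\Big\{\nu>0:\sum_x p(x)\phi_{\nu/\gamma}(x)^\gamma<\infty\Big\}.
\end{gathered}
\end{equation}
We check in Section \ref{secdef} that $\nu(\cdot)$ is concave and finite near $1$, with $\nu(1)=\lambda$. Its one-sided derivatives define two numbers $\theta_-\leq\theta_+$ by
$$\theta_\pm=1-\frac{\nu'(1\pm)}{\lambda}.$$
In the gapless model both equal $\mathcal H(\alpha_1|p)/\mathcal H(\alpha|p\otimes p)$, so the hypothesis of Theorem \ref{gapless} reads $\theta_+<1/2$.

\begin{theo}\label{tail}
Suppose that $\theta_+<1/2$. There exists $K\in(0,\infty)$ such that, as $t\to\infty$ in $\GG$ and with $L=\lceil t^2\rceil$,
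$$\P(H_{L,L}\geq t)\sim KL^2e^{-\lambda t}.$$
\end{theo}

\begin{theo}\label{main}
Suppose that $m,n\to\infty$ with
$$\liminf\frac{\log\min(m,n)}{\log(mn)}>\theta_+.$$
Then the Gumbel law (\ref{gumbel}) holds, with the constant $K$ of Theorem \ref{tail}. In particular it holds for $m=n$ whenever $\theta_+<1/2$.
\end{theo}

The threshold is sharp, up to a possible difference between $\theta_-$ and $\theta_+$:
\begin{theo}\label{converse}
Suppose that $m,n\to\infty$ with $\limsup\frac{\log\min(m,n)}{\log(mn)}<\theta_-$. Then there exists $c>0$ such that $\P(H_{m,n}\geq(1-c)\lambda^{-1}\log(mn))\to0$, and (\ref{gumbel}) fails.
\end{theo}

The hypothesis can be checked by hand in many cases. Set
$$h_\mu(a)=\sum_bp(b)e^{\mu s(a,b)},\qquad g_\mu=\frac{e^{-\mu(\Delta+\delta)}}{1-e^{-\mu\delta}}.$$
\begin{pr}\label{crit}
If $\|h_\mu\|_{L^\gamma(p)}(1+g_\mu)^2<1$ for some $\mu>0$ and $\gamma>1$, then the model is in the logarithmic phase and $\theta_+\leq\frac{\gamma}{\gamma-1}(1-\mu/\lambda_0)$. In particular:
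\begin{enumerate}
\item[(i)] for all $p$, $s$ and $\delta$ with $\E s(X_1,Y_1)<0$, there exists $\Delta_0<\infty$ such that $\theta_+<1/2$ for every $\Delta\geq\Delta_0$;
\item[(ii)] for four equally likely letters, $\theta_+<0.28$ when (match, mismatch, $\Delta$, $\delta$) is $(2,-3,5,2)$, $(1,-2,0,\frac52)$ or $(1,-3,5,2)$.
\end{enumerate}
\end{pr}
The first two schemes in (ii) are the defaults of the programs blastn and megablast.

\begin{rmk}
We do not prove that $\theta_+<1/2$ in the whole logarithmic phase. Proposition \ref{crit} is too crude for the usual protein parameters, and we have not checked the hypothesis for them.
\end{rmk}

\section{Definitions and notations}\label{secdef}

A \emph{pair} is a couple $v=(x,y)$ of finite, possibly empty, words. Pairs are concatenated coordinatewise, and we set $|v|=|x|+|y|$ and $p(v)=p(x)p(y)$. A path \emph{reads} a pair, and is called an alignment of that pair. For every $v$ we fix an optimal alignment $\pi_v$. For complex $w$ let
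$$W_w(v)=p(v)e^{wG(v)},\qquad\chi(w)=\sum_vW_w(v).$$
The \emph{weight} of $v$ is $W_\lambda(v)$, unless another real parameter $\mu$ is in use. We write $s_*=\max s$ and $p_*=\max p$. The letters $c$ and $C$ denote positive constants that may change from line to line.

If a path $\pi$ is split at some of its vertices into $\pi_1,\ldots,\pi_k$, then
\begin{equation}\label{split}
0\leq S(\pi)-\sum_iS(\pi_i)\leq(k-1)\Delta,
\end{equation}
and only vertices interior to a gap contribute to the difference. By \emph{splitting} we mean bounding $p(v)e^{\mu S(\pi)}$ by $e^{\mu\Delta(k-1)}$ times the product of the weights of the parts, and then summing over the parts. We have $G(vv')\geq G(v)+G(v')$ and
\begin{equation}\label{crude}
-C(|x|+|y|)\leq G(x,y)\leq s_*|x|-\delta(|y|-|x|)_+.
\end{equation}
By symmetry, $G_{m+n,m+n}$ dominates a sum of two independent copies of $G_{m,n}$, so
\begin{equation}\label{sup}
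\E e^{\mu G_{m,n}}\leq e^{(m+n)\Lambda(\mu)/2}.
\end{equation}
Thus $\chi(\mu)$ is finite for $0<\mu<\lambda$ and infinite for $\mu>\lambda$, and the pairs with $|v|\leq n$ have total weight at most $(n+1)^2$. We can also fix $\kappa\in(0,\min_as(a,a))$ such that
\begin{equation}\label{kappa}
\sum_vW_{\lambda/2}(v)e^{\lambda\kappa|v|/2}<\infty.
\end{equation}
Let $f=\lambda^{-1}\log\phi_\lambda$. For all words $\xi$ and $\xi'$,
\begin{equation}\label{fprop}
\begin{gathered}
f(\xi\xi')\leq f(\xi)+f(\xi')+\Delta,\qquad f(\xi)\leq C(1+|\xi|),\\
\phi_{\lambda/2}(\xi)\leq C(1+|\xi|)e^{\lambda f(\xi)/2}.
\end{gathered}
\end{equation}
The first bound follows by splitting and the second from (\ref{crude}). For the third, apply the Cauchy--Schwarz inequality to each length $|y|\leq C|\xi|$ in (\ref{defnu}). For longer words $y$, (\ref{crude}) gives $G(\xi,y)\leq G(\xi,\emptyset)-\delta|y|/2\leq f(\xi)-\delta|y|/2$.

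The map $(\gamma,\nu)\mapsto\gamma\log\phi_{\nu/\gamma}(x)$ is the perspective of a convex function, hence convex. So the series in (\ref{defnu}) converges on a convex set, and $\nu(\cdot)$ is concave. For $\gamma=1$ the series is $\chi(\nu)$, whence $\nu(1)=\lambda$. For $\gamma$ near $1$ it converges at $\nu=\gamma\lambda/2$, because $\E\phi_{\lambda/2}(X_1\cdots X_n)\leq Ce^{-cn}$ and $\phi_{\lambda/2}(x)\leq Ce^{C|x|}$. Constant words show that it diverges for large $\nu$. Jensen's inequality gives $\nu(\gamma)\leq\gamma\lambda$ for $\gamma>1$, so $\theta_+\geq0$. We use $\theta_\pm$ in the following form. If $\theta>\theta_+$ and $\gamma>1$ is close enough to $1$, or if $\theta<\theta_-$ and $\gamma<1$ is close enough to $1$, then
\begin{equation}\label{frac}
\sum_xp(x)\phi_\mu(x)^\gamma<\infty\quad\hbox{whenever}\quad\frac{\gamma\lambda}2\leq\gamma\mu\leq\lambda+\lambda(1-\theta)(\gamma-1).
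\end{equation}

The next fact is familiar for edit distances.
\begin{lem}\label{common}
If $e=(a,a)$, then $G(ve)=G(ev)=G(v)+s(a,a)$.
\end{lem}
\begin{proof}
By reversal it is enough to find an optimal alignment of $ve$ that ends with a diagonal step. Suppose that one ends with, say, $k\geq1$ horizontal steps, preceded by a diagonal or a vertical step. In the first case move that diagonal step to the end. In the second, replace these $k+1$ steps by $k-1$ horizontal steps followed by a diagonal one. By (\ref{dom}) the score does not decrease.
\end{proof}

Let $\uu$ be an \emph{unbordered} word of length $R$, which means that two distinct occurrences of $\uu$ cannot overlap. It will be chosen in Lemma \ref{marker}. Set $u=(\uu,\uu)$ and $\sigma(\xi)=\sum_is(\xi_i,\xi_i)$, so that $G(u)=\sigma(\uu)$. A \emph{marker} is an occurrence of $\uu$ in each of the two sequences. We identify it with the $R$ diagonal steps that pair the two copies, and we order markers lexicographically by position. A path \emph{meets} a marker if it uses at least one of its steps.

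By Lemma \ref{common}, an alignment of $v=v'uv''$ that meets this marker has score at most $G(v')+G(u)+G(v'')$. The marker is a \emph{renewal} of $v$ if $G(v)$ equals this sum. Equivalently, some optimal alignment meets it, or some optimal alignment contains it. The marker is \emph{safe} if every optimal alignment meets it. A pair is \emph{free} if it has no renewal. We denote by $\F$ the set of free pairs, and set
$$A(w)=\sum_{v\in\F}W_w(v),\qquad\omega(w)=W_w(u).$$

\begin{lem}\label{safe}
If the marker in $v=v'uv''$ is safe, then the other renewals of $v$ are exactly the renewals of $v'$ and those of $v''$.
\end{lem}
\begin{proof}
These are renewals of $v$ by superadditivity. Conversely, let $\pi$ be an optimal alignment containing another marker. It also meets ours. If the two markers overlapped in one word, they would occupy the same letters of that word. As $\pi$ pairs one of these letters according to both markers, they would coincide. So the other marker lies in $v'$ or in $v''$, say $v'=v_1uv_2$. By Lemma \ref{common}, $S(\pi)\leq G(v_1)+G(u)+G(v_2)+G(u)+G(v'')$, so it is a renewal of $v'$.
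\end{proof}

Finally, let $v\in\F$ and let $\pi'$ be a subpath of $\pi_v$. Remove the first run of steps of $\pi'$ if it belongs to a gap, and likewise the last run. If something remains, its endpoints are not interior to gaps of $\pi_v$. It is therefore optimal, and a renewal of the pair it reads would be a renewal of $v$. So $\pi'$ reads $gv'g'$, where $v'\in\F$, each of $g$ and $g'$ has an empty word, and $S(\pi')=G(g)+G(v')+G(g')$. We call such a triple a \emph{fragment}, with weight $W_\mu(g)W_\mu(v')W_\mu(g')$. For $\mu\geq\lambda/2$, the total weight of fragments is at most $CA(\mu)$.

\section{Proof of Theorem \ref{tail}}

In this section $\theta_+<1/2$. We fix, in this order, a number $\theta\in(\theta_+,1/2)$ as in Lemma \ref{marker}, a small $\epsilon>0$, and $M=\lceil1/\epsilon\rceil$. The integer $D$ is a large parameter and $R=MD$. The constants $c$ and $C$ do not depend on $D$. We first show that markers are safe with high probability. This gives the tail of global scores, from which we deduce the tail of local scores.

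\subsection{Fractional moments}

\begin{lem}\label{marker}
Let $\theta$ be close enough to $1/2$, independently of $\epsilon$. For all large $D$ there is an unbordered word $\uu$ of length $R$ such that:
\begin{enumerate}
\item[(a)] $f(\xi)\leq\epsilon D$ for every factor $\xi$ of $\uu$;
\item[(b)] when $\uu$ is aligned against itself, every path that has no step on the main diagonal and reads $(\xi,\zeta)$ has score at most $\theta(\sigma(\xi)+\sigma(\zeta))+\epsilon D$.
\end{enumerate}
\end{lem}
\begin{proof}
Draw the letters of $\uu$ independently with law $p$. By (\ref{crude}) and (\ref{sup}), $\E\phi_\lambda(X_1\cdots X_k)\leq C(k+1)$. So (a) fails with probability at most $CR^3e^{-\lambda\epsilon D}$.

For (b), call a step an \emph{error} unless it pairs two equal letters. By (\ref{dom}) there is $c_0>0$ such that a path with $N$ steps and $N'$ errors has score at most $\frac12(\sigma(\xi)+\sigma(\zeta))-c_0N'$. Also $\sigma(\xi)+\sigma(\zeta)\leq2s_*N$. Let $\eta\in(0,1/2)$ and $\theta\geq\frac12-c_0\eta/(2s_*)$. Then the bound in (b) holds if $N'\geq\eta N$, and also if $N\leq\epsilon D/s_*$.

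For a given starting point, the positions and types of fewer than $\eta N$ errors can be chosen in at most $p_*^{-N/8}$ ways, if $\eta$ is small. At least $N/4$ of the other steps lie on the same side of the main diagonal. Revealing the letters in order, we see that they all pair equal letters with probability at most $p_*^{N/4}$. Hence (b) fails with probability at most $CR^2e^{-cD}$.

With high probability, therefore, all cyclic shifts of $\uu$ satisfy (a) and (b), and $\uu$ is not a power of a shorter word. Its lexicographically smallest shift is then a Lyndon word, and Lyndon words are unbordered \cite{Lothaire}.
\end{proof}

A \emph{block} is a pair $b$ with $D\leq|b|\leq2D$. Blocks have total weight at most $CD^2$. Consider the inequality
\begin{equation}\label{cross}
G(\xi,\zeta)\leq f(\xi)+f(\zeta)+\epsilon D.
\end{equation}
A couple of blocks $(b,b')$ is \emph{compatible} if (\ref{cross}) holds for all factors $\xi$ of the first word of $b$ and $\zeta$ of the second word of $b'$. A block $b$ is \emph{good} if (\ref{cross}) holds for all factors $\xi$ of $\uu$ and $\zeta$ of either word of $b$, and if every pair $v=(\xi,\zeta)$ read by a subpath of $\pi_b$ satisfies
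\begin{equation}\label{good}
G(v)\geq\kappa|v|-\epsilon D,\qquad\max(f(\xi),f(\zeta))\leq\theta G(v)+\epsilon D.
\end{equation}
If $b$ is good and $\xi_1,\ldots,\xi_n$ are disjoint factors of one of its words, then
\begin{equation}\label{add}
G(b)\geq(\kappa-\epsilon)D,\qquad\sum_{i=1}^nf(\xi_i)\leq\theta G(b)+(2n+1)\epsilon D.
\end{equation}
Indeed, split $\pi_b$ into $n$ subpaths reading the $\xi_i$ and at most $n+1$ others. The pairs read by the others have global scores at least $-\epsilon D$, and $G$ is superadditive.

\begin{lem}\label{blocks}
The total weight of the blocks that are not good is at most $e^{-cD}$. So is the sum of $W_\lambda(b)W_\lambda(b')$ over incompatible couples.
\end{lem}
\begin{proof}
By splitting, the blocks for which a subpath of $\pi_b$ reads a given pair $v$ have weight at most $CD^4W_\lambda(v)$. Hence those with a given factor $\xi$ have weight at most $CD^4p(\xi)\phi_\lambda(\xi)$. If (\ref{cross}) fails, then
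$$\phi_\lambda(\xi)\phi_\lambda(\zeta)\leq e^{\lambda G(\xi,\zeta)-\lambda\epsilon D}.$$
Multiply by $p(\xi)p(\zeta)$ and sum over $|\xi|,|\zeta|\leq2D$. The weight of incompatible couples is thus at most $D^Ce^{-\lambda\epsilon D}$. For a fixed factor $\xi$ of $\uu$, the same inequality bounds the sum of $p(\zeta)\phi_\lambda(\zeta)$ over the words $\zeta$ violating (\ref{cross}) by $e^{-\lambda\epsilon D}$. There are at most $(R+1)^2$ such factors.

It remains to bound the weight of the pairs $v=(\xi,\zeta)$ with $|v|\leq2D$ that violate (\ref{good}). For the first inequality, (\ref{kappa}) gives the bound $Ce^{-\lambda\epsilon D/2}$. For the second, take $\gamma>1$ and $\mu=\lambda(1-\theta(\gamma-1))$, with $\gamma$ so close to $1$ that (\ref{frac}) applies and $2(\lambda-\mu)s_*\leq\lambda\epsilon/2$. Then $\phi_\mu(\xi)\geq\phi_\lambda(\xi)e^{-\lambda\epsilon D/2}$. So if $f(\xi)>\theta G(v)+\epsilon D$,
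\begin{align*}
W_\lambda(v)&\leq W_\lambda(v)\left(\phi_\mu(\xi)e^{-\lambda\theta G(v)-\lambda\epsilon D/2}\right)^{\gamma-1}\\
&=e^{-(\gamma-1)\lambda\epsilon D/2}\,W_\mu(v)\phi_\mu(\xi)^{\gamma-1}.
\end{align*}
The sum of the right-hand side over $v$ is $e^{-(\gamma-1)\lambda\epsilon D/2}\sum_\xi p(\xi)\phi_\mu(\xi)^\gamma$. The case of $f(\zeta)$ is symmetric.
\end{proof}

A \emph{window} is a string of blocks $(b_k)_{k_1<k<k_2}$, with $k_1\leq0$ and $k_2>M$, in which $b_1,\ldots,b_M$ are the consecutive pieces of $u$ with $D$ letters in each word. The other indices are called \emph{ordinary}. The length of the window is $r=k_2-k_1-1\geq M$. Its weight is the product of the weights of its ordinary blocks.

A \emph{chain} is a set of couples of indices $(k,l)$ that is totally ordered for the product order. A \emph{defect} of a chain is either a singleton $\{k\}$, with $k$ ordinary and $b_k$ not good, or a set $\{k,l\}$ of two distinct ordinary indices, with $(k,l)$ in the chain and $(b_k,b_l)$ incompatible. The window is \emph{bad} if some chain has more than $\epsilon r$ pairwise disjoint defects.

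\begin{lem}\label{windows}
The bad windows with given $k_1$ and $k_2$ have total weight at most $e^{-cDr}$. The same holds for the weights $W_\mu$ with $|\mu-\lambda|\leq1/D$.
\end{lem}
\begin{proof}
There are at most $16^r$ chains, hence at most $32^r$ ways to place a family of disjoint defects. For a given family the sum factorizes, and Lemma \ref{blocks} bounds it by $(CD^2)^re^{-cD\epsilon r}$. Passing from $\lambda$ to $\mu$ costs a bounded factor per block.
\end{proof}
Factors of the form $D^{Cr}$, such as those due to splitting, are absorbed by this bound when $D$ is large. We use this without further comment.

\subsection{Paths that miss a marker}

Let $\varpi$ be a path containing a given marker, and let $Q$ be the rectangle that it spans. Letters read by $\varpi$ are called \emph{inside} letters, and the others \emph{outside} letters. Split $\varpi$ into stretches of $D$ steps, indexed so that stretches $1,\ldots,M$ form the marker. The two extreme stretches, with indices $k_-\leq0$ and $k_+>M$, have fewer than $D$ steps and may be empty. Let $b_k$ be the pair read by stretch $k$, and $B_k$ the closed rectangle that it spans. The \emph{windows of $\varpi$} at the marker are the strings $(b_k)_{k_1<k<k_2}$ with $k_-\leq k_1\leq0$ and $M<k_2\leq k_+$.

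Let $\pi$ be a path that does not meet the marker. Let $k_1$ be the largest index $k\leq0$ such that $\pi$ has a vertex $z_1$ in $B_k$. If there is none, we say that the left end is \emph{loose}, set $k_1=k_-$, and let $z_1$ be the start of $\pi$. Define $k_2$ and $z_2$ symmetrically, using the smallest index $k>M$. Let $\pi'$ be the part of $\pi$ from $z_1$ to $z_2$, and let $r=k_2-k_1-1$.

By monotonicity, $\pi'$ consists of a part contained in $Q$, possibly absent, and at most two \emph{outer parts}, each of which reads only outside letters in one of the two sequences. Outer parts occur only at loose ends. If $\xi$ is the word formed by the inside letters that an outer part reads, we call this part \emph{excessive} when its score exceeds $f(\xi)+\epsilon Dr$.

\begin{lem}\label{improve}
Let $\epsilon$ be small enough. Suppose that the window $(b_k)_{k_1<k<k_2}$ is not bad and that no outer part is excessive. Then the score of $\pi$ can be strictly increased by replacing $\pi'$ with a path in $Q$. Only loose ends of $\pi$ are moved.

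In particular, if no window of $\varpi$ at the marker is bad, then the marker is safe in the pair read by any subpath of $\varpi$ that contains it.
\end{lem}
\begin{proof}
We write $C_0$ for constants that do not depend on $\epsilon$ either. Note that $D\leq\epsilon Dr$, and $r\leq\epsilon Dr$ for large $D$.

Consider the couples $(k,l)$ of window indices such that $\pi'$ pairs a letter of the first word of $b_k$ with a letter of the second word of $b_l$. They form a chain with at most $2r$ elements. By the choice of $k_1$ and $k_2$, this chain contains no $(k,k)$ with $k$ ordinary. Take a maximal family of disjoint defects, and let $I$ be the set of window indices not covered by it. Then $|I|\geq(1-2\epsilon)r$, and no defect is contained in $I$.

The diagonal steps of $\pi'$ in $Q$ that use a letter of a block outside $I$ earn at most $C_0\epsilon Dr$ in total. Group the other ones according to $(k,l)\in I^2$. Let $\pi_{kl}$ be the part of $\pi'$ from the first to the last step of a group, and let $(\xi_{kl},\zeta_{kl})$ be the pair it reads. Set $f_k=f$ for ordinary $k$, and $f_k=\theta\sigma+\epsilon D$ for $1\leq k\leq M$. By Lemma \ref{marker}(a), $f\leq f_k$ on the factors of $\uu$. We have
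$$S(\pi_{kl})\leq f_k(\xi_{kl})+f_l(\zeta_{kl})+\epsilon D.$$
This follows from compatibility if both indices are ordinary, from goodness if only one is, and from Lemma \ref{marker}(b) if neither is.

An outer part has score at most $f(\xi)+\epsilon Dr$. Cut $\xi$ along the blocks and use (\ref{fprop}). The score is then at most $C_0\epsilon Dr$ plus the sum, over $k\in I$, of $f_k$ applied to the piece of $\xi$ in $b_k$.

In each word of each block, all the factors that have appeared are disjoint, and there are at most $C_0r$ of them altogether. The remaining steps of $\pi'$ are gap steps. So (\ref{add}) for ordinary blocks, and the additivity of $\sigma$ for the others, give
$$S(\pi')\leq2\theta\sum_{k\in I}G(b_k)+C_0\epsilon Dr.$$

Now replace $\pi'$ by the concatenation of the $\pi_{b_k}$, $k_1<k<k_2$, joined by gaps to $z_1$ and $z_2$ at the ends that are not loose. This path has score at least $\sum_{k\in I}G(b_k)-C_0\epsilon Dr$. By (\ref{split}) and (\ref{add}), the score of $\pi$ increases by at least
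$$\left[(1-2\theta)(\kappa-\epsilon)(1-2\epsilon)-C_0\epsilon\right]Dr,$$
which is positive for small $\epsilon$. For the last assertion, note that an alignment of such a pair has both endpoints on $\varpi$, so neither end is loose.
\end{proof}

\subsection{The renewal equation}

\begin{lem}\label{gluelem}
For large $D$, we have $\omega(\lambda)A(\lambda)\leq1+e^{-cD}$, and $A(\mu)<\infty$ for some $\mu>\lambda$. Moreover, $\omega(\mu)\chi(\mu)^2\leq C(\chi'(\mu)+1)$ for $\mu\in[\lambda-1/D,\lambda)$.
\end{lem}
\begin{proof}
Let $\mu\in[\lambda-1/D,\lambda)$ and $v\in\F$. If the marker of $vuv'$ is not safe, then the concatenation of $\pi_v$, the marker and $\pi_{v'}$ has a bad window. Split this path into a fragment, the window, and an arbitrary pair. By Lemma \ref{windows},
\begin{equation}\label{glue}
\sum_{v\in\F}\sum_{v'}W_\mu(v)W_\mu(v')\ind_{\{\text{the marker is not safe}\}}\leq e^{-cD}A(\mu)\chi(\mu).
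\end{equation}
When the marker is safe, it is the first renewal by Lemma \ref{safe}. Then $vuv'$ determines $(v,v')$ and has weight $W_\mu(v)\omega(\mu)W_\mu(v')$. Hence $\chi\geq(1-e^{-cD})A\omega\chi$ at $\mu$. Divide by $\chi(\mu)$ and let $\mu\uparrow\lambda$ to get the first claim.

Since $A(\lambda)<\infty$, there is $n$ such that the fragments of size at least $n$ have total weight at most $e^{-\lambda\Delta}/2$. Splitting every $n$ steps, we find that the free pairs for which $\pi_v$ has at least $kn$ steps have weight at most $CA(\lambda)2^{-k}$. As $|G(v)|\leq C|v|$, the second claim follows.

Inequality (\ref{glue}) also holds with $v$ unrestricted and $A$ replaced by $\chi$. A pair $v$ has at most $|v|$ safe markers, so $\omega(\mu)\chi(\mu)^2\leq2\sum_v|v|W_\mu(v)$. Finally $\kappa|v|\leq G(v)+(\kappa|v|-G(v))_+$, and the contribution of the last term is bounded by (\ref{kappa}).
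\end{proof}

\begin{lem}\label{expansion}
For large $D$ there is a function $\Pi$, analytic in a vertical strip around the line $\Re w=\lambda$, such that in this strip
$$|\Pi(w)-A(w)|\leq e^{-cD}A(\Re w),$$
and $\chi=\Pi+\omega\Pi\chi$ when $\Re w<\lambda$.
\end{lem}
\begin{proof}
For free pairs $v_0,\ldots,v_k$, define $F(v_0)=1$ and
$$F(v_0,\ldots,v_k)=\ind_{\{\text{the marker after $v_0$ is the first renewal of }v_0u\cdots uv_k\}}F(v_1,\ldots,v_k).$$
The part of a pair before its first renewal is free. So every pair can be written in exactly one way as $v_0uv_1\cdots uv_k$ with $F=1$, and its score is then $kG(u)+\sum_iG(v_i)$. Number the markers $1,\ldots,k$. For $T\subset\{1,\ldots,k\}$, let $F_T$ be the product of $F$ over the strings obtained by breaking $(v_0,\ldots,v_k)$ at the markers in $T$. Set $J=\sum_T(-1)^{|T|}F_T$. Sorting by the largest element of $T$ gives
\begin{equation}\label{FJ}
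F(v_0,\ldots,v_k)=J(v_0,\ldots,v_k)+\sum_{i=1}^kJ(v_0,\ldots,v_{i-1})F(v_i,\ldots,v_k).
\end{equation}
Define
$$\Pi(w)=\sum_{k\geq0}\omega(w)^k\sum_{v_0,\ldots,v_k\in\F}J(v_0,\ldots,v_k)\prod_{i=0}^kW_w(v_i).$$
The term $k=0$ is $A(w)$. By (\ref{FJ}), it is enough to bound the sum of the moduli of the other terms by $e^{-cD}A(\mu)$, where $\mu=\Re w$. By Lemma \ref{gluelem} we can choose the strip so that $|\mu-\lambda|\leq1/D$ and $\omega(\mu)A(\mu)\leq3$.

Let $\varpi$ be the concatenation of the $\pi_{v_i}$ and of the markers. Suppose that marker $i$ has no bad window. By Lemma \ref{improve} it is safe in $v_ju\cdots uv_l$ for all $j<i\leq l$. Lemma \ref{safe} and an induction on $i-j$ then give
$$F(v_j,\ldots,v_l)=F(v_j,\ldots,v_{i-1})F(v_i,\ldots,v_l).$$
So the terms of $J$ that differ only by the presence of $i$ in $T$ cancel. Thus $|J|\leq2^k$, and $J=0$ unless every marker has a bad window.

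In that case choose one bad window per marker, viewed as an interval of steps of $\varpi$, and extract a minimal subfamily with the same union. In this subfamily the windows of odd rank are disjoint, and so are those of even rank. Keep the class that covers more steps. If its windows have lengths $r_1,\ldots,r_n$, with sum $\rho$, then $\rho D\geq kR/2$. Hence $k\leq\rho$.

Call \emph{items} the kept windows and the markers that are disjoint from all of them. There are at most $2\rho$ items. Each carries a factor $\omega(\mu)$, which for a window comes from its own marker. The part of $\varpi$ between two consecutive items, or beyond an extreme item, contains no entire marker. It is thus a fragment flanked by two pieces of $u$, and such parts have total weight at most $CR^4A(\mu)$. There is one more such part than there are items.

These data determine the pair read by $\varpi$. To recover $(v_0,\ldots,v_k)$ we must also locate the markers that meet a kept window. Occurrences of $\uu$ in a word are disjoint, so there are at most $C^\rho$ ways to do this. There are also at most $C^\rho$ choices for the lengths, the positions of the markers in their own windows, and the order of the items. Splitting and Lemma \ref{windows} therefore bound the terms with $k\geq1$ by
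$$A(\mu)\sum_{\rho\geq M}\left(D^Ce^{-cD}\right)^\rho,$$
which concludes the proof.
\end{proof}

\subsection{The tail of global scores}

Let $N(t)=\sum_vp(v)\ind_{\{G(v)\geq t\}}$.

\begin{pr}\label{global}
There exists $B\in(0,\infty)$ such that $N(t)\sim Be^{-\lambda t}$ as $t\to\infty$ in $\GG$. Moreover, $N(t)\leq Ce^{-\lambda t}$ for all real $t$.
\end{pr}
\begin{proof}
By Lemma \ref{expansion}, $\Pi$ does not vanish on the real axis, and $\chi=\Pi/(1-\omega\Pi)$ extends meromorphically across $\Re w=\lambda$. The pairs with $G<0$ contribute a function analytic in $\Re w>0$. The others contribute the Laplace transform of a positive measure, with abscissa of convergence $\lambda$. By Landau's theorem \cite{Widder}, $\lambda$ is singular, hence a pole. If its order is $k$, the last claim of Lemma \ref{gluelem} gives $2k\leq k+1$. So the pole is simple.

Let $\lambda+i\vartheta$ be a pole. We claim that $e^{i\vartheta G(v_*)}=1$ for every pair $v_*$. The function $\chi$ does not depend on $D$, so $\omega\Pi=1$ at this point for every large $D$. Thus $\omega A\to1$ there as $D\to\infty$, while $\omega(\lambda)A(\lambda)\leq1+o(1)$. Let $\mathbb Q_D$ be the probability $W_\lambda/A(\lambda)$ on $\F$. It follows that
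\begin{equation}\label{phase}
e^{i\vartheta(G(v)+G(u))}\longrightarrow1\quad\hbox{in $\mathbb Q_D$-probability.}
\end{equation}

Let $u_0$ be the pair given by Lemma \ref{marker} for a fixed large value $D_0>|v_*|$. Consider the windows, with block size $D_0$, at $u_0$ in $vu_0v_*$. They contain no letter of $v_*$, and what lies to their left is a fragment. As in (\ref{glue}), $u_0$ is safe in $vu_0v_*$ with $\mathbb Q_D$-probability at least $1/2$, uniformly in $D$. In that case $G(vu_0v_*)=G(v)+G(u_0)+G(v_*)$.

In the same case, a renewal of $vu_0v_*$ contained in $v$ would be a renewal of $v$, as in Lemma \ref{safe}. So $vu_0v_*$ is free, unless a word of $v$ ends with a prefix $\xi$ of $\uu$ of length at least $R-|u_0v_*|$. By splitting and Lemma \ref{marker}(a), each such event has probability at most $Cp(\xi)\phi_\lambda(\xi)\leq Cp_*^{|\xi|}e^{\lambda\epsilon D}$. This tends to $0$ since $R=MD$ and $\epsilon$ is small.

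Hence, on a set of $\mathbb Q_D$-probability at least $1/3$, the injection $v\mapsto vu_0v_*$ takes values in $\F$, multiplies weights by a constant independent of $D$, and adds $G(u_0)+G(v_*)$ to the score. By (\ref{phase}), $e^{i\vartheta(G(u_0)+G(v_*))}=1$. The same holds with $v_*$ replaced by the empty pair, and the claim follows.

If $\GG=d\Z$, then $\chi$ is a Laurent series in $e^{dw}$ whose only singularity on the circle of radius $e^{d\lambda}$ is a simple pole at $e^{d\lambda}$. Cauchy's formula gives the asymptotics of its coefficients, and thus of $N$. If $\GG=\mathbb R$, then $\lambda$ is the only pole on its vertical line. We use the Wiener--Ikehara theorem \cite{Widder}: if $U$ is nondecreasing, and $\int_0^\infty e^{-wt}dU(t)-B'/(w-1)$ is defined for $\Re w>1$ and extends continuously to $\Re w\geq1$, then $U(t)\sim B'e^t$. We apply it to
$$U(t)=\sum_vW_{\lambda+1}(v)\ind_{\{0\leq G(v)\leq t\}},$$
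and an integration by parts gives $N(t)\sim(B'/\lambda)e^{-\lambda t}$. Finally, for $t\leq0$ we have $N(t)\leq\chi(\lambda/2)e^{-\lambda t/2}\leq Ce^{-\lambda t}$.
\end{proof}

\subsection{From global to local scores}

For $z\in\Z^2$, let $G^-(z)$ and $G^+(z)$ be the best scores of a path ending at $z$ and of a path starting at $z$. By (\ref{sup}), almost surely only finitely many of these paths have a nonnegative score. We call $z$ \emph{left-free} if no optimal path ending at $z$ contains a marker, and we define \emph{right-free} likewise. Set
$$A^-=\E\left[e^{\lambda G^-(0)};\ 0\hbox{ is left-free}\right],$$
and define $A^+$ in the same way. An optimal path ending at a left-free vertex reads a free pair. So the same expectation with $\mu$ in place of $\lambda$ is at most $A(\mu)$, which is finite for some $\mu>\lambda$. A path that contains a marker has at least $R$ steps, so (\ref{sup}) gives $A^\pm\geq1/2$ for large $D$.

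A \emph{skeleton} is a couple $(z,z')$ such that $z$ is left-free, $z'$ is right-free, and the letters between them form a pair $uvu$. Its path $\varpi$ consists of an optimal path ending at $z$, the first marker, $\pi_v$, the second marker, and an optimal path starting at $z'$. Its score is $T=G^-(z)+2G(u)+G(v)+G^+(z')$.

The three random parts of a skeleton involve disjoint letters. By Proposition \ref{global} and dominated convergence, the expected number of skeletons with a given $z$ and $T\geq t$ is equivalent to
\begin{equation}\label{KD}
K_De^{-\lambda t},\qquad\hbox{where}\quad K_D=B\,\omega(\lambda)^2A^-A^+\in(0,\infty).
\end{equation}
Those with $G(v)<t/2$ contribute $o(e^{-\lambda t})$, again by dominated convergence. We will show that for every large $D$,
\begin{equation}\label{sandwich}
(1-e^{-cD})K_D-o(1)\leq L^{-2}e^{\lambda t}\,\P(H_{L,L}\geq t)\leq K_D+o(1)
\end{equation}
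as $t\to\infty$ in $\GG$. The middle term does not depend on $D$, so this proves Theorem \ref{tail}.

Let $\Gamma=[0,L]^2$ and $\ell=C_1t$. Let $\Omega$ be the event that every path with a vertex in $\Gamma$ and a nonnegative score has at most $\ell$ steps. By (\ref{split}) and (\ref{sup}), $\P(\Omega^c)\leq CL^2e^{-c\ell}\leq e^{-2\lambda t}$ if $C_1$ is large.

\medskip\noindent\emph{Upper bound.} On $\Omega$, a path of score at least $t$ that touches $\Gamma$ without being contained in it starts within distance $\ell$ of the boundary. This has probability at most $CL\ell N(t)=o(L^2e^{-\lambda t})$. So we may assume that $\Omega$ holds and that there is no such path.

Suppose that $H_{L,L}\geq t$. If no path in $\Gamma$ of score at least $t$ contains a marker, then a free pair with score at least $t$ is read in $\Gamma$. This has probability at most $(L+1)^2A(\mu)e^{-\mu t}$, with $\mu>\lambda$. Otherwise, let $z$ be the start of the first marker that lies on such a path. Then $z$ is left-free. The case where the end of this marker is right-free contributes at most $(L+1)^2\omega(\mu)A(\mu)^2e^{-\mu t}$. In the remaining case, take the last marker lying on an optimal path from the end of the first one. We obtain a skeleton with $z\in\Gamma$ and $T\geq t$, and (\ref{KD}) gives the upper bound.

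\medskip\noindent\emph{Lower bound.} We retain the skeletons with $T\geq t$, $G(v)\geq t/2$, $|v|\leq2\ell$, and $z\in\Gamma$ at distance more than $2\ell$ from the boundary. There are at most $t^C$ of them. Their expected number is $(K_D+o(1))L^2e^{-\lambda t}$, and this remains true on $\Omega$. On that event their paths lie in $\Gamma$.

Call a retained skeleton \emph{safe} if every optimal path of $\Gamma$ meets both its markers. By Lemma \ref{common}, a path meeting both markers has score at most $T$. So the path of a safe skeleton is optimal in $\Gamma$. Given two safe skeletons, the path of each meets the markers of the other. If their first markers differed, the argument of Lemma \ref{safe} would put the earlier one on an optimal path ending at the start of the later one, which is left-free. So the first markers agree, and likewise the second ones. There is thus at most one safe skeleton, and it remains to bound the expected number of unsafe ones on $\Omega$.

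By reversal, we consider only an optimal path of $\Gamma$ that misses the first marker. By Lemma \ref{improve}, there is a window of $\varpi$ at this marker, of some length $r$, which is bad or comes with an excessive outer part.

We first estimate the probability of an excessive part when the inside letters are given and the outside letters at the loose ends are independent with law $p$. Fix the inside word $\xi$ of the part, with its position, and one endpoint of the part. Up to exchanging the two words, the part reads $v_1(\xi,\zeta)v_2$, where $v_1$, $\zeta$ and $v_2$ consist of distinct outside letters. By Markov's inequality with exponent $\lambda/2$ and (\ref{fprop}), the probability that some such part is excessive is at most
\begin{equation}\label{excess}
C\chi(\lambda/2)^2\,\phi_{\lambda/2}(\xi)\,e^{-\lambda(f(\xi)+\epsilon Dr)/2}\leq CDr\,e^{-\lambda\epsilon Dr/2}.
\end{equation}
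There are at most $t^C$ choices for $\xi$ and the endpoint. If the right end is not loose there are at most $(CDr)^3$ choices, because the part then ends in $Q$, before $z_2$. When we use (\ref{excess}), we drop the conditions that the skeleton imposes on the outside letters at loose ends, and we bound the total weight of windows by $(CD^2)^r$.

Suppose first that $Dr\geq t/(4s_*)$. Split $\varpi$ into the window and two pairs of size at most $2\ell$, and use $\ind_{\{T\geq t\}}\leq e^{\lambda(T-t)}$. By Lemma \ref{windows} and (\ref{excess}), these skeletons contribute at most
$$t^Ce^{-\lambda t}\sum_{r\geq t/(4s_*D)}e^{-cDr}=o(e^{-\lambda t}).$$

Suppose now that $Dr<t/(4s_*)$. Since $G(v)\geq t/2$, for large $t$ the window ends within $\pi_v$ and the right end is not loose. Let $v'$ be the rest of $v$. Sum first over $v'$, using the bound on $N$ in Proposition \ref{global}. This gives a factor $Ce^{-\lambda t}$, and replaces the probabilities of all the other parts by their weights. The two markers give $\omega(\lambda)^2$ and the right end gives $A^+$.

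If the window is bad, the part of $\varpi$ to its left is, up to a last run of gap steps, an optimal path ending at a left-free vertex. These parts contribute at most $CA^-$. If there is an excessive outer part, the part to the left is the stretch $k_-$, which contributes at most $CD^2\leq2CD^2A^-$. In both cases the window gives $e^{-cDr}$, by Lemma \ref{windows} or by (\ref{excess}). Summing over $r$, over the position of the window and over $z$, we get at most $e^{-cD}K_DL^2e^{-\lambda t}$. This proves (\ref{sandwich}), and Theorem \ref{tail}.\qed

\section{Proofs of Theorems \ref{main} and \ref{converse} and of Proposition \ref{crit}}

\subsection{Proof of Theorem \ref{main}}

The hypothesis implies $\theta_+<1/2$. By monotonicity in $t$, it is enough to treat sequences $t\in\GG$ along which $mne^{-\lambda t}$ stays bounded away from $0$ and $\infty$. Then $m$ and $n$ exceed every power of $t$.

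Pack the rectangle with an array of $m'\times n'$ squares of side $L=\lceil t^2\rceil$, where $m'=\lfloor m/L\rfloor$ and $n'=\lfloor n/L\rfloor$. As in the upper bound above, the probability that some path of score at least $t$ in the rectangle is not contained in one square is at most
$$C\left(\frac{mn\ell}{L}+(m+n)L\right)e^{-\lambda t}+Cmn\,e^{-c\ell},$$
which tends to $0$. Let $\mathcal E_{kl}$ be the event that square $(k,l)$ contains a path of score at least $t$. Its probability is $q\sim KL^2e^{-\lambda t}$, by Theorem \ref{tail}.

Let $\psi_k=\P(\mathcal E_{kl}|X)$ and $\psi'_l=\P(\mathcal E_{kl}|Y)$. Markov's inequality gives $\psi_1\leq(L+1)e^{-\mu t}\sum_\xi\phi_\mu(\xi)$, where $\xi$ runs over the factors of $X_1\cdots X_L$. Choose $\theta$ strictly between $\theta_+$ and the lower limit in the statement. Choose $\gamma>1$ and $\mu$ as in (\ref{frac}), with $\gamma\mu=\lambda+\lambda(1-\theta)(\gamma-1)$. Then $\E\psi_1^\gamma\leq t^Ce^{-\gamma\mu t}$.

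Set $\eta=1/\max(m,n)$ and $\mathcal E'_{kl}=\mathcal E_{kl}\cap\{\psi_k\leq\eta,\ \psi'_l\leq\eta\}$. Since $\max(m,n)\leq(mn)^{1-\theta-c}$,
$$\P(\mathcal E_{kl}\setminus\mathcal E'_{kl})\leq2\eta^{1-\gamma}\E\psi_1^\gamma\leq t^Ce^{-\lambda t}\left(\max(m,n)e^{-\lambda(1-\theta)t}\right)^{\gamma-1}=o(q).$$
As $m'n'q$ is bounded, we may replace the events $\mathcal E_{kl}$ by the $\mathcal E'_{kl}$.

Call two events neighbours if they share a row or a column. Each $\mathcal E'_{kl}$ is independent of the family of its non-neighbours. By \cite[Theorem 1]{AGG}, the probability that none occurs differs from $\exp(-\sum\P(\mathcal E'_{kl}))$ by at most $b_1+b_2$. Here $b_1$ is the sum over neighbours of the products of the probabilities, and $b_2$ is the sum over distinct neighbours of the probabilities of the intersections. We have $b_1\leq m'n'(m'+n')q^2\to0$. For two distinct neighbours, conditioning on their common letters bounds the probability of the intersection by $\E[\psi_1^2;\psi_1\leq\eta]\leq\eta q$. So $b_2\leq m'n'(m'+n')\eta q=O(1/L)$. Since $m'n'q\sim Kmne^{-\lambda t}$, (\ref{gumbel}) follows.\qed

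\subsection{Proof of Theorem \ref{converse}}

By symmetry we may assume that $m\leq(mn)^\rho$, with $\rho<\theta<\theta_-$. Take $\gamma<1$ and $\mu$ as in (\ref{frac}), with $\gamma\mu=\lambda(1-(1-\theta)(1-\gamma))$. Given a factor $\xi$ of $X_1\cdots X_m$, the probability that it scores at least $t$ against a factor of $Y_1\cdots Y_n$ is at most
$$\min\left(1,(n+1)e^{-\mu t}\phi_\mu(\xi)\right)\leq\left((n+1)e^{-\mu t}\phi_\mu(\xi)\right)^\gamma.$$
Summing over the factors and taking expectations, we get
$$\P(H_{m,n}\geq t)\leq Cmn^\gamma e^{-\gamma\mu t}\leq C(mn)^{1-(1-\rho)(1-\gamma)}e^{-\gamma\mu t}.$$
As $\rho<\theta$, this tends to $0$ for $t=(1-c)\lambda^{-1}\log(mn)$ with $c$ small.\qed

\subsection{Proof of Proposition \ref{crit}}

Every pair has an optimal alignment in which each maximal run of non-diagonal steps consists of horizontal steps followed by vertical ones. Bound $e^{\mu G}$ by the sum of $e^{\mu S}$ over such paths, and sort them by their number $k$ of diagonal steps. Minkowski's inequality gives
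$$\sum_{n\geq0}\|\phi_\mu(X_1\cdots X_n)\|_{L^\gamma}\leq\sum_{k\geq0}\|h_\mu\|_{L^\gamma(p)}^k(1+g_\mu)^{2k+2}<\infty.$$
Since the hypothesis is a strict inequality, the terms on the left decay exponentially. So $\Lambda(\mu)<0$, and the model is in the logarithmic phase by Jensen's inequality. Moreover $\nu(\gamma)\geq\gamma\mu$, so concavity gives $\nu'(1+)\geq(\gamma\mu-\lambda)/(\gamma-1)$. Finally $\lambda\leq\lambda_0$, because $G_{1,1}\geq s(X_1,Y_1)$. This proves the bound on $\theta_+$.

For (i), note that $\alpha$ is not a product measure, by (\ref{dom}). Hence $\mathcal H(\alpha|p\otimes p)>2\mathcal H(\alpha_1|p)$. Let $\mu(\gamma)=\lambda_0(1-\theta(\gamma-1)/\gamma)$. At $\gamma=1$, the function $\sum_ap(a)h_{\mu(\gamma)}(a)^\gamma$ equals $1$ and has derivative $\mathcal H(\alpha_1|p)-\theta\mathcal H(\alpha|p\otimes p)$. This is negative for some $\theta<1/2$. So $\|h_{\mu(\gamma)}\|_{L^\gamma(p)}<1$ for some $\gamma>1$. Since $g_\mu\to0$ as $\Delta\to\infty$, we get $\theta_+\leq\theta$ for all large $\Delta$.

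For (ii), $h_\mu$ is constant, so we may let $\gamma\to\infty$. Take $\mu=1/s_*$. In the three cases $h_\mu(1+g_\mu)^2$ is less than $0.93$, $0.93$ and $0.72$ respectively. As $\lambda_0<(\log4)/s_*$, we obtain $\theta_+\leq1-1/\log4<0.28$.\qed

\begin{rmk}
In the proof of Theorem \ref{tail}, the condition $\theta_+<1/2$ serves only to make the gain in Lemma \ref{improve} positive. Informally, it says that two sequences conditioned on a high score share information at a positive rate. By analogy with the relevance of disorder for directed polymers in dimension $1+1$, we expect this in the whole logarithmic phase, but we have no proof of it.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AG} S.F. Altschul, W. Gish, Local alignment statistics, Methods Enzymol. 266 (1996) 460--480.

\bibitem{BLAST} S.F. Altschul et al., Gapped BLAST and PSI-BLAST: a new generation of protein database search programs, Nucleic Acids Res. 25 (1997) 3389--3402.

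\bibitem{AGG} R. Arratia, L. Goldstein, L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, Ann. Probab. 17 (1989) 9--25.

\bibitem{AW} R. Arratia, M.S. Waterman, A phase transition for the score in matching random sequences allowing deletions, Ann. Appl. Probab. 4 (1994) 200--225.

\bibitem{BS} D. Brydges, T. Spencer, Self-avoiding walk in 5 or more dimensions, Comm. Math. Phys. 97 (1985) 125--148.

\bibitem{Chan} H.P. Chan, Upper bounds and importance sampling of $p$-values for DNA and protein sequence alignments, Bernoulli 9 (2003) 183--199.

\bibitem{CC} J.T. Chayes, L. Chayes, Ornstein--Zernike behavior for self-avoiding walks at all noncritical temperatures, Comm. Math. Phys. 105 (1986) 221--238.

\bibitem{DKZ} A. Dembo, S. Karlin, O. Zeitouni, Limit distribution of maximal non-aligned two-sequence segmental score, Ann. Probab. 22 (1994) 2022--2039.

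\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin, F.L. Toninelli, Fractional moment bounds and disorder relevance for pinning models, Comm. Math. Phys. 287 (2009) 867--887.

\bibitem{GY} S. Grossmann, B. Yakir, Large deviations for global maxima of independent superadditive processes with negative drift and an application to optimal sequence alignments, Bernoulli 10 (2004) 829--845.

\bibitem{Kesten} H. Kesten, On the number of self-avoiding walks, J. Math. Phys. 4 (1963) 960--969.

\bibitem{Lothaire} M. Lothaire, Combinatorics on Words, Cambridge University Press, 1997.

\bibitem{Neu} C. Neuhauser, A Poisson approximation for sequence comparisons with insertions and deletions, Ann. Statist. 22 (1994) 1603--1629.

\bibitem{PSS} Y. Park, S. Sheetlin, J.L. Spouge, Estimating the Gumbel scale parameter for local alignment of random sequences by importance sampling with stopping times, Ann. Statist. 37 (2009) 3697--3714.

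\bibitem{Poisat} J. Poisat, Random pinning model with finite range correlations: disorder relevant regime, Stochastic Process. Appl. 122 (2012) 3560--3579.

\bibitem{SY} D. Siegmund, B. Yakir, Approximate $p$-values for local sequence alignments, Ann. Statist. 28 (2000) 657--680; correction, 31 (2003) 1027--1031.

\bibitem{SW} T.F. Smith, M.S. Waterman, Identification of common molecular subsequences, J. Mol. Biol. 147 (1981) 195--197.

\bibitem{Ton} F.L. Toninelli, Disordered pinning models and copolymers: beyond annealed bounds, Ann. Appl. Probab. 18 (2008) 1569--1587.

\bibitem{WV} M.S. Waterman, M. Vingron, Sequence comparison significance and Poisson approximation, Statist. Sci. 9 (1994) 367--381.

\bibitem{Widder} D.V. Widder, The Laplace Transform, Princeton University Press, 1941.

\bibitem{Zhang} Y. Zhang, A limit theorem for matching random sequences allowing deletions, Ann. Appl. Probab. 5 (1995) 1236--1240.

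\end{thebibliography}

\end{document}
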